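\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Le}{\mathrm{Le}}

\begin{document}

\title{The exact range of brine structure formation\\
in a phase-field model of sea ice with heat transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The brine channels of sea ice can be described by a phase-field model which
couples the tetrahedricity of water to the conserved salinity. Its phase
diagram has been known only from linear stability at fixed temperature. Here
latent heat and heat conduction are added, and the nonlinear phase diagram is
derived exactly. Stationary ice--brine structures are possible if and only if
the freezing parameter lies in an explicit interval, which is independent of
the dimension and of all diffusivities. Outside this interval every initial
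state becomes uniform, in any periodic box or convex container. Inside the
coexistence range, large samples have an open set of initial states which
remain structured for all time. For an insulated sample with the latent heat
of water the two ranges coincide. Structures exist for every value of the
structure parameter $\alpha_3$, whereas the linear phase diagram ends at
$\alpha_3=2$. The derivation rests on bounds for the ice content of an
arbitrary stationary morphology.
\end{abstract}

\section{Introduction}

Freezing seawater expels its salt into liquid pockets and channels. This brine
space houses the ice algae and controls the permeability of the ice cover
\cite{Golden}. Mushy-layer theory treats it through averaged quantities
\cite{Feltham}. A microscopic theory has first to decide at which
temperatures and salinities ice and brine can form a spatial structure at all.

After a Turing model \cite{KMG}, Morawetz, Thoms and Kutschan
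\cite{MTK,TKM} proposed a salt-conserving phase-field model with a freezing
parameter $\alpha_1$, a structure parameter $\alpha_3$ and a diffusivity $D$.
They asked where uniform ice is linearly unstable while its free energy is
below that of the uniform liquid, and obtained the range of structure formation
\begin{equation}
\begin{aligned}
0<\alpha_3<1:&\qquad 0<\alpha_1<\frac{2}{9\alpha_3},\\
1<\alpha_3<2:&\qquad
\frac{1}{4\alpha_3}\Bigl(1-\frac{1}{(2\alpha_3-1)^2}\Bigr)
<\alpha_1<\frac{2}{9\alpha_3}.
\end{aligned}
\label{old}
\end{equation}
This criterion concerns infinitesimal perturbations, so it cannot exclude
structures elsewhere. Heat transfer was omitted, and its inclusion was posed
in \cite{MTK} as an open task.

A phase-field description of the pores has since been built into a multiscale
model of freezing \cite{Pathak}. Different sea-ice models with a temperature
field have been shown to be thermodynamically consistent \cite{Berti,KPW}, and
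one has been reduced asymptotically to a moving-boundary problem \cite{KPW}.
For the related model C \cite{HH}, coexistence and coarsening have been studied
through uniform states and simulations \cite{KC}. Stationary states under a
conservation law have been analysed in one dimension for a pure melt
\cite{Eilbeck} and for the Cahn--Hilliard equation \cite{GNC}. In higher
dimensions particular solutions such as spikes and radial layers have been
constructed \cite{WW,HLY}. To our knowledge no necessary and sufficient
condition for structure has been given for the sea-ice model. The difficulty
is that in two and three dimensions the stationary morphologies cannot be
listed, and all of them have to be excluded at once.

We obtain such a condition, with a latent heat $\ell\ge0$ included. For
$\alpha_3>1/2$, non-uniform stationary states exist in some container
precisely when
\begin{equation}
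\min\Bigl\{0,\ \frac{4(2\alpha_3-3-2\ell)}{9(2\alpha_3-1)^2}\Bigr\}
<\alpha_1<
\max\Bigl\{\frac{4}{9(2\alpha_3-1)},\ \frac{1}{4\alpha_3+2\ell}\Bigr\}.
\label{main}
\end{equation}
For all other $\alpha_1$ every solution becomes uniform, however large its
initial amplitude. For $0<\alpha_3\le1/2$ structures exist at every
$\alpha_1$. The case $\ell=0$ is exactly the model of \cite{MTK}.

The paper is organized as follows. Section \ref{s:model} adds the temperature
field. Section \ref{s:thermo} treats the coexistence of ice and brine, and
section \ref{s:lin} the linear stability. The central bounds are derived in
section \ref{s:bounds} and lead to the phase diagram in section
\ref{s:diagram}. Section \ref{s:time} turns them into statements on the time
evolution. The parameters are related to properties of water in section
\ref{s:par}, and the result is compared with (\ref{old}) in section
\ref{s:comp}. Section \ref{s:sum} summarizes and names what remains open.

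\section{Phase-field model with heat transport}
\label{s:model}

We use the dimensionless tetrahedricity $\psi\ge0$, salinity $\rho$, time
$\tau$ and position $\xi$ of \cite{MTK}. The temperature enters their free
energy through the term $\tilde\alpha_1(T-T_c^0)\psi^2/2$, where $T_c^0$ is the
super-cooling limit of fresh water. Ordering therefore lowers the entropy in
proportion to $\psi^2/2$ and releases heat at a rate proportional to
$\psi\,\partial_\tau\psi$. Let $\theta=\tilde\alpha_1(T-T_{\rm ref})$.
Linearizing the heat balance in the temperature, as in Caginalp's model of a
pure melt \cite{Caginalp}, we arrive at
\begin{equation}
\begin{aligned}
\partial_\tau\psi&=D\nabla^2\psi-(\alpha_1+\rho+\theta)\psi+\psi^2-\alpha_3\psi^3,\\
\partial_\tau\rho&=\nabla^2\bigl(\rho+\tfrac12\psi^2\bigr),\\
\partial_\tau\theta&=\Le\,\nabla^2\theta+\ell\,\psi\,\partial_\tau\psi .
\end{aligned}
\label{model}
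\end{equation}
The Lewis number $\Le>0$ is the ratio of the diffusivities of heat and salt.
For $\ell=0$ we set $\theta\equiv0$ and omit all terms containing $\theta$.

The container $\Omega$ has dimension $d\le3$. It is either a periodic box or a
smooth bounded convex domain on whose wall the normal derivatives of all
fields vanish. A rectangular box with such walls is covered as well, since
reflection turns it into a periodic one. We write $\av{\cdot}$ for the mean
over $\Omega$.

The salt $\av{\rho}$ and the enthalpy $\av{\theta-\ell\psi^2/2}$ are conserved.
We absorb both constants into $\alpha_1$, so that
\begin{equation}
\av{\rho}=0,\qquad \av{\theta}=\tfrac{\ell}{2}\av{\psi^2}.
\label{cons}
\end{equation}
Thus $\alpha_1$ is the freezing parameter of the uniform liquid with the same
salt content and enthalpy as the sample. It may have either sign.

With the chemical potential $\mu=\rho+\psi^2/2$ of the salt and the
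abbreviations $b=\alpha_3-1/2$ and $M=\alpha_1+\mu+\theta$, the first two
equations and the constraints give
\begin{equation}
\begin{gathered}
\partial_\tau\psi=D\nabla^2\psi-M\psi+\psi^2-b\psi^3,\qquad
\partial_\tau\mu=\nabla^2\mu+\psi\,\partial_\tau\psi,\\
\av{M}=\alpha_1+\tfrac{1+\ell}{2}\av{\psi^2}.
\end{gathered}
\label{model2}
\end{equation}
The functional
\begin{equation}
F=\av{\frac D2|\nabla\psi|^2+\frac{\alpha_1}{2}\psi^2-\frac{\psi^3}{3}
+\frac b4\psi^4+\frac{\mu^2}{2}+\frac{\theta^2}{2\ell}}
\end{equation}
extends the free energy of \cite{MTK}. In its time derivative the terms
$(\mu+\theta)\psi\,\partial_\tau\psi$ cancel, which leaves
\begin{equation}
\frac{dF}{d\tau}=-\av{(\partial_\tau\psi)^2+|\nabla\mu|^2
+\frac{\Le}{\ell}|\nabla\theta|^2}\le0 .
\label{lyap}
\end{equation}
We assume $b>0$, except at the end of section \ref{s:diagram}. The phase
diagram will depend only on the two combinations
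\begin{equation}
A=b\,\alpha_1,\qquad r=\frac{b}{1+\ell}.
\end{equation}

\section{Thermodynamics of ice--brine coexistence}
\label{s:thermo}

Coexisting ice and brine share their chemical potential, while their
salinities differ. The usual common-tangent construction amounts here to
completing squares. We put
\begin{equation}
\psi_*=\frac{2}{3b},\qquad \phi=r\Bigl(1-\frac92A\Bigr),\qquad
E=F+\frac{1+\ell}{8}\phi^2\psi_*^4 .
\label{phi}
\end{equation}
Using (\ref{cons}) and $(1+\ell)\phi\psi_*^2/4=1/(9b)-\alpha_1/2$, one finds
\begin{equation}
\begin{aligned}
E={}&\av{\frac D2|\nabla\psi|^2+\frac b4\psi^2(\psi-\psi_*)^2}
+\frac{1+\ell}{8}\bigl(\av{\psi^2}-\phi\psi_*^2\bigr)^2\\
&+\frac12\av{(\mu-\av{\mu})^2}+\frac1{2\ell}\av{(\theta-\av{\theta})^2}.
\end{aligned}
\label{squares}
\end{equation}
Every term is non-negative. The coexistence range is $0<\phi<1$, that is
\begin{equation}
\frac29\Bigl(1-\frac1r\Bigr)<A<\frac29 .
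\label{coex}
\end{equation}

In this range no constant $\psi$ makes the first line of (\ref{squares})
vanish. All uniform states therefore have $E\ge E_u$ with a constant $E_u>0$
independent of the container. Now enlarge a container of fixed shape by a
factor $\Lambda$. Fill a slab of volume fraction $\phi$ with $\psi=\psi_*$ and
the rest with $\psi=0$, smooth the step over a unit length, and take $\mu$ and
$\theta$ constant in accordance with (\ref{cons}). This state has
$E=O(1/\Lambda)$. Hence every sufficiently large container admits states with
$E<E_u$.

The porosity $p$, defined as the volume fraction where $\psi\le\psi_*/2$, is
controlled by $E$. Let $\chi$ be the indicator function of $\psi>\psi_*/2$.
Then $|\psi^2-\psi_*^2\chi|\le3\psi|\psi-\psi_*|$ for all $\psi\ge0$, and
(\ref{squares}) with the Cauchy--Schwarz inequality yields
\begin{equation}
|p-(1-\phi)|\le\frac{\sqrt E}{\psi_*^2}
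\Bigl(\frac{6}{\sqrt b}+\sqrt{\frac{8}{1+\ell}}\Bigr).
\label{lever}
\end{equation}
This is the lever rule with an error bound valid for any morphology. The
states of lowest free energy have $p=1-\phi+O(\Lambda^{-1/2})$.

\section{Linear stability analysis}
\label{s:lin}

The uniform stationary states are the liquid $\psi=0$ and the ice states
$\psi_0=u_0/b>0$, where by (\ref{model2})
\begin{equation}
A=h(u_0),\qquad h(u)=u-\Bigl(1+\frac1{2r}\Bigr)u^2\le\frac{r}{4r+2}.
\label{h}
\end{equation}
The maximum of $h$ is attained at $u=r/(2r+1)<1/2$. A perturbation of the ice
proportional to $\exp(\lambda\tau+i\kappa\xi)$ with $\kappa\ne0$ obeys
\begin{equation}
\lambda+\psi_0^2\Bigl[\frac{\lambda}{\lambda+\kappa^2}
+\frac{\ell\lambda}{\lambda+\Le\,\kappa^2}\Bigr]
=\psi_0(1-2b\psi_0)-D\kappa^2 .
\end{equation}
The left side has a positive real part for ${\rm Re}\,\lambda>0$, and it
increases from $0$ to $\infty$ along the positive axis. A growing mode thus
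exists exactly for $\kappa^2<\psi_0(1-2b\psi_0)/D$. At given $\psi_0$ this is
the band found in \cite{MTK}. Latent heat slows the growth but leaves the band
unchanged. The upper ice branch is unstable to long waves when $u_0<1/2$,
which means
\begin{equation}
\frac14-\frac1{8r}<A\le\frac{r}{4r+2}.
\label{spin}
\end{equation}
For $r>4$ this range extends beyond (\ref{coex}). Neither the linear nor the
thermodynamic criterion therefore tells us where structure is impossible.

\section{Ice content of stationary structures}
\label{s:bounds}

In a stationary state $\mu$ and $\theta$ are harmonic and hence constant. We
set $u=b\psi$ and $m=bM$, and in this section and the next we measure lengths
in units of $\sqrt{2bD}$. Then (\ref{model2}) becomes
\begin{equation}
\nabla^2u=2u(m-u+u^2),\qquad A=m-\frac{\av{u^2}}{2r}.
\label{stat}
\end{equation}
Conversely, every solution of (\ref{stat}) gives a stationary state with
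$\mu=\av{\psi^2}/2$ and $\theta=\ell\mu$. The task is to find which ice
contents $\av{u^2}$ are possible at given $m$. Throughout this section $u\ge0$
is a non-constant solution. It is smooth by elliptic regularity, and the
dimension is arbitrary.

Integration of (\ref{stat}) gives $\av{u(m-u+u^2)}=0$. For $m\ge1/4$ the
integrand is a non-negative function of $u$ with isolated zeros, so $u$ would
be constant. Hence $m<1/4$, and we can introduce
\begin{equation}
u_\pm=\tfrac12\bigl(1\pm\sqrt{1-4m}\bigr),\qquad u_++u_-=1,\qquad u_+u_-=m .
\end{equation}
Multiplying (\ref{stat}) by the positive part of $u-u_+$ and integrating shows
that $u\le u_+$. The strong maximum principle and Hopf's lemma then give
$0<u<u_+$ up to the wall. For $m\le0$ the integrand above would be negative
everywhere. Therefore
\begin{equation}
0<m<\tfrac14,\qquad 0<u<u_+ .
\label{range}
\end{equation}
These inequalities only give $-1/(2r)<A<1/4$. To find the true limits we need
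information on the gradient.

We write $u$ as the logistic profile of a planar travelling front, evaluated
at a new unknown $z$:
\begin{equation}
z=\frac1{u_+}\ln\frac{u}{u_+-u},\qquad
\nabla u=q\nabla z,\qquad q=u(u_+-u),\qquad w=|\nabla z|^2 .
\end{equation}
The left side of the differential equation in (\ref{stat}) equals
$q\nabla^2z+q(u_+-2u)w$, and the right side equals $2q(u_--u)$. Consequently
\begin{equation}
\nabla^2z=2(u_--u)(1-w)+s\,w,\qquad s=2u_--u_+=3u_--1 .
\label{z}
\end{equation}
Taking the gradient, we get
$\nabla z\cdot\nabla\nabla^2z=2qw(w-1)-(u_+-2u)\nabla z\cdot\nabla w$. We
insert this into the identity
$\frac12\nabla^2w=\sum_{ij}(\partial_i\partial_jz)^2+\nabla z\cdot\nabla\nabla^2z$
and use $\nabla q=q(u_+-2u)\nabla z$. The result is
\begin{equation}
\nabla\cdot(q^2\nabla w)=2q^2\sum_{ij}(\partial_i\partial_jz)^2+4q^3w(w-1).
\label{bochner}
\end{equation}
On a convex wall with outer normal $n$, the condition $\partial_nz=0$ implies
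$\partial_nw=-2\,\mathrm{II}(\nabla z,\nabla z)\le0$, where $\mathrm{II}\ge0$
is the second fundamental form \cite{CH}. We multiply (\ref{bochner}) by the
positive part $(w-1)_+$ and integrate. The left side is non-positive after
integration by parts. The right side is at least $4\int q^3w(w-1)_+^2$. Hence
\begin{equation}
0\le w\le1,\qquad\text{that is}\qquad |\nabla u|\le u(u_+-u).
\label{grad}
\end{equation}
No stationary brine wall is steeper than the planar travelling front. For
$m=2/9$ this front is at rest and (\ref{grad}) is Modica's estimate
\cite{Modica}, which is used in the form $|\nabla z|\le1$ in \cite{CT}. The
argument above adapts it to wells of unequal depth.

We now convert (\ref{grad}) into bounds on the ice content. For any smooth
function $G(u)$ the mean of
$\nabla\cdot(G\nabla z)=G\nabla^2z+qG'w$ vanishes. Adding this zero to
$\av{u^2}-K$, with any constant $K$, and using (\ref{z}), we obtain the sum
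rule
\begin{equation}
\begin{gathered}
\av{u^2}-K=\av{(1-w)P(u)+w\,Q(u)},\\
P=u^2-K+2(u_--u)G,\qquad Q=u^2-K+sG+qG' .
\end{gathered}
\label{sum}
\end{equation}
Adding a term of zero mean is a familiar device for bounding averages in fluid
dynamics \cite{Chern}. The point here is that by (\ref{grad}) the integrand is
a convex combination of $P$ and $Q$. If both functions have the same sign on
$0<u<u_+$, we have a bound which holds for every morphology.

For an upper bound we choose $G=u_+$ and $K=2m$. Then $P=u(u-2u_+)<0$ and
$Q=u^2-u_+^2<0$, so that
\begin{equation}
\av{u^2}<2m .
\label{up}
\end{equation}

A lower bound is needed for $m>2/9$, where $u_->1/3$ and $s>0$. We take
$G=K/s-\beta u^3$ with $0<\beta<3$. Since $s+3u_+=2$ and $u(2-3u)\le1/3$,
\begin{equation}
Q=u^2\bigl[1-\beta u(2-3u)\bigr]>0
\end{equation}
for every $K$. It remains to make $P$ non-negative, and we distinguish two
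cases.

If $4/9\le u_-<1/2$, we choose
\begin{equation}
K=u_-^2,\qquad \beta=\frac{1-2u_-}{u_-^2(3u_--1)} .
\end{equation}
This $\beta$ is positive, decreases with $u_-$, and equals $27/16$ at
$u_-=4/9$, so it is admissible. It is chosen such that $G(u_-)=u_-$. In the
product $P=(u-u_-)\,[u+u_--2G(u)]$ both factors are then increasing and vanish
at $u_-$. Hence $P>0$ for $u\ne u_-$.

If $1/3<u_-<4/9$, we keep $\beta=27/16$ and choose
\begin{equation}
K=8\bigl(m-\tfrac29\bigr)=\tfrac83\,s\,\bigl(\tfrac23-u_-\bigr).
\end{equation}
This gives
$P=u^2+\frac83(\frac23-u_-)(1-u_--2u)-\frac{27}{8}u^3(u_--u)$. In terms of
$y=9u/4$ and $\eta=1-9u_-/4>0$ it reads
\begin{equation}
\tfrac{243}{16}P=(2y^2+2y+5)(y-1)^2+2(y^2+y-7)(y-1)\eta+8\eta^2 .
\label{poly}
\end{equation}
Here $0<y<3/2$, because $u<u_+<2/3$. For $y\le1$ all three terms are
non-negative and the last is positive. For $1<y<3/2$ put $t=y^2+y$, so that
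$2<t<15/4$. Then (\ref{poly}) is a positive definite quadratic form in $y-1$
and $\eta$, since $(t-7)^2-8(2t+5)=t^2-30t+9<0$. Thus $P>0$.

The value $u_-=4/9$ corresponds to $m=20/81$. As $u$ is not constant, the sum
rule gives the strict inequalities
\begin{equation}
\av{u^2}>
\begin{cases}
8\bigl(m-\frac29\bigr), & \frac29<m<\frac{20}{81},\\[4pt]
u_-^2, & \frac{20}{81}\le m<\frac14 .
\end{cases}
\label{low}
\end{equation}
When the liquid is the favoured phase, a stationary structure therefore needs
a minimal amount of ice, no matter how its walls are arranged.

\section{Phase diagram}
\label{s:diagram}

We insert these bounds into $A=m-\av{u^2}/(2r)$, beginning with the cold side.
For $m\le2/9$, inequality (\ref{up}) gives
\[
A>m\Bigl(1-\frac1r\Bigr)\ge\min\Bigl\{0,\frac29\Bigl(1-\frac1r\Bigr)\Bigr\}.
\]
For $m>2/9$ we have $u<u_+<2/3$ and therefore $A>\frac29(1-1/r)$.

On the warm side, $m\le2/9$ gives $A<2/9$ at once. For $m\ge20/81$,
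inequalities (\ref{low}) and (\ref{h}) give $A<h(u_-)\le r/(4r+2)$. For
intermediate $m$, inequality (\ref{low}) gives $A<m-\frac4r(m-\frac29)$. This
bound is linear in $m$, with end values $2/9$ and $h(4/9)\le r/(4r+2)$.

Collecting the cases, every non-uniform stationary state satisfies
\begin{equation}
\boxed{\;A_-<A<A_+,\qquad
A_-=\min\Bigl\{0,\frac29\Bigl(1-\frac1r\Bigr)\Bigr\},\qquad
A_+=\max\Bigl\{\frac29,\frac{r}{4r+2}\Bigr\}.\;}
\label{window}
\end{equation}
Division by $b$ gives (\ref{main}).

Conversely, every point of this interval is realized by parallel lamellae. In
one dimension (\ref{stat}) has the first integral
\begin{equation}
\tfrac14u'^2=W(u)-e,\qquad W=\tfrac m2u^2-\tfrac13u^3+\tfrac14u^4 .
\end{equation}
For $0<m<1/4$ and $\max\{0,W(u_+)\}<e<W(u_-)$ there is a positive periodic
solution oscillating about $u_-$. These pairs $(m,e)$ form a connected set on
which $A$ is continuous. The values of $A$ therefore fill an interval. Noting
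that $W(u_+)$ has the sign of $m-2/9$, we consider three limits.
\begin{itemize}
\item For $m<2/9$ and $e\to0$ the period diverges, and all but a vanishing
fraction of it is spent near $u=0$. For these isolated ice platelets $A\to m$,
which comes arbitrarily close to $0$ and to $2/9$.
\item For $m>2/9$ and $e\to W(u_+)$ the same happens near $u=u_+$. For these
isolated brine layers $A\to h(u_+)$, which tends to $\frac29(1-1/r)$ as
$m\to2/9$.
\item For $e\to W(u_-)$ the amplitude vanishes and $A\to h(u_-)$. This equals
$r/(4r+2)$ for $u_-=r/(2r+1)$.
\end{itemize}
The closure of the interval thus contains both $A_-$ and $A_+$. Each $A$ in
(\ref{window}) consequently has a lamellar solution, which fits into every box
whose length is a multiple of its period. Neither limit can be improved.

The same argument settles $0<\alpha_3\le1/2$, where $b\le0$ and we keep the
unscaled variables. For any $\psi_c>0$ put $M=\psi_c-b\psi_c^2>0$. The equation
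$D\psi''=M\psi-\psi^2+b\psi^3$ has a family of positive periodic solutions
between the centre $\psi_c$ and the loop homoclinic to $0$. By (\ref{model2}),
$\alpha_1$ tends to $M$ at the loop and to
$\psi_c-(\alpha_3+\ell/2)\psi_c^2$ at the centre. For $\psi_c\to\infty$ these
limits tend to $+\infty$ and $-\infty$. By connectedness every real $\alpha_1$
occurs.

\section{Time evolution and pattern formation}
\label{s:time}

We still have to exclude that a structure survives outside (\ref{window}) by
moving forever or by blowing up. We consider initial data $(\psi,\mu,\theta)$
in the Sobolev space $X=H^2\times H^1\times H^1$, where $\psi\ge0$ obeys the
boundary condition and (\ref{cons}) holds. No smallness is assumed.

Let $N=-M\psi+\psi^2-b\psi^3$, and replace $\partial_\tau\psi$ by
$D\nabla^2\psi+N$ in the equations for $\mu$ and $\theta$. The system is then
semilinear parabolic in $Y=H^1\times L^2\times L^2$. Its linear part
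${\rm diag}(1-D\nabla^2,1-\nabla^2,1-\Le\nabla^2)$ is positive and self-adjoint
with compact resolvent, and $X$ is the domain of its square root. For $d\le3$
we have $H^2\subset L^\infty\cap W^{1,3}$ and $H^1\subset L^6$. The remaining
terms therefore map $X$ into $Y$ and are Lipschitz on bounded sets.

For such equations the following facts are known
\cite[sections 3.3 and 4.3]{Henry}. There is a unique solution, which continues
as long as it is bounded in $X$. A bounded orbit is precompact in $X$. Its set
of limit points is non-empty, connected and invariant, and a continuous
Lyapunov functional is constant on this set. In addition, the equation for
$\psi$ has the form $\partial_\tau\psi=D\nabla^2\psi+c\psi$. By the maximum
principle $\psi>0$ for $\tau>0$, unless $\psi\equiv0$.

The required bound in $X$ is obtained in three steps. Here $\|\cdot\|_k$ is the
$L^k$ norm, and $C$ is independent of time.

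First, (\ref{lyap}), (\ref{squares}) and (\ref{cons}) bound $\psi$ in
$H^1\subset L^6$ and $\mu,\theta$ in $L^2$. They also give
$\int\|\partial_\tau\psi\|_2^2\,d\tau\le C$.

Second, we have $\partial_\tau\psi+(1-D\nabla^2)\psi\le g\psi$, where
$g=|M|+1+1/(4b)$ is bounded in $L^2$. H\"older's inequality gives
\[
\|g\psi\|_{12/7}\le\|g\|_2\,\|\psi\|_6^{1/2}\,\|\psi\|_\infty^{1/2}.
\]
The positivity-preserving semigroup $\exp[\tau(D\nabla^2-1)]$ maps $L^{12/7}$
into $L^\infty$ with norm at most $C(1+\tau^{-7/8})e^{-\tau}$, which is
integrable. By Duhamel's formula the running maximum $S$ of $\|\psi\|_\infty$
obeys $S\le\|\psi(0)\|_\infty+C\sqrt S$. Hence $\psi$ is uniformly bounded.

Third, multiplication of the equations for $\mu$ and $\theta$ by their
Laplacians gives
\begin{equation}
\frac{d}{d\tau}\|\nabla\mu\|_2^2\le\frac12\|\psi\,\partial_\tau\psi\|_2^2,\qquad
\frac{d}{d\tau}\|\nabla\theta\|_2^2\le
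\frac{\ell^2}{2\Le}\|\psi\,\partial_\tau\psi\|_2^2 .
\end{equation}
The right sides are integrable in time, so $\mu$ and $\theta$ are bounded in
$H^1$. Since $N$ is bounded in $L^2$, Duhamel's formula bounds $\psi$ in
$H^{3/2}\subset W^{1,3}$. Then $N$ is bounded in $H^1$, and the same formula
bounds $\psi$ in $H^2$.

The solution therefore exists for all time, and by (\ref{lyap}) all its limit
points are stationary states with the same $A$. Outside (\ref{window}) these
are uniform, and by (\ref{h}) there are at most three of them. Since the limit
set is connected, the solution converges to a single one. The convergence of
$\psi$ is uniform in space.

For $A>r/(4r+2)$ the only uniform state is the liquid. For $A\le A_-\le0$
there is also exactly one ice state. In the latter case (\ref{model2}) gives
\begin{equation}
\frac{d}{d\tau}\av{\ln\psi}=D\av{|\nabla\ln\psi|^2}-\alpha_1
+\av{\psi-\bigl(\alpha_3+\tfrac\ell2\bigr)\psi^2},
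\end{equation}
which is non-negative once $\psi$ is uniformly small. Thus $\av{\ln\psi}$
cannot tend to $-\infty$, and the limit is not the liquid. Finally, a solution
starting with $E<E_u$ has no uniform limit point, because $E$ does not
increase.

We have obtained the following classification, valid for all $\alpha_3>1/2$,
$\ell\ge0$, $D>0$ and $\Le>0$.
\begin{enumerate}
\item[(i)] For $A\ge A_+$ every initial state becomes uniform. It melts
completely, except possibly at the single point $A=r/(4r+2)$ with $r\ge4$,
where a uniform ice state still exists.
\item[(ii)] For $A\le A_-$ every initial state with $\psi\not\equiv0$ converges
to uniform ice.
\item[(iii)] For $A_-<A<A_+$ there are arbitrarily large boxes with non-uniform
stationary states.
\item[(iv)] In the coexistence range (\ref{coex}), every sufficiently large
container of given shape has a non-empty open set of admissible initial
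states, those with $E<E_u$, whose limit points are all non-uniform.
\end{enumerate}
For $r\le1$ the ranges (\ref{coex}) and (\ref{window}) are identical. Each value
of the freezing parameter then belongs to exactly one of (i), (ii) and (iv).

\section{Determination of parameters}
\label{s:par}

The parameter $r$ can be expressed through three temperature differences. The
liquid coexists with ice at $M=2/(9b)$ and becomes unstable at $M=0$. Its
super-cooling range is thus $\Delta T_{\rm sc}=2/(9b\tilde\alpha_1)$. The
salinity jumps by $\psi_*^2/2=2/(9b^2)$ between the phases, which corresponds
to a freezing point depression $\Delta T_{\rm s}=\psi_*^2/(2\tilde\alpha_1)$.
Complete freezing warms an insulated sample by
$L/c_p=\ell\psi_*^2/(2\tilde\alpha_1)$, where $L$ is the latent heat and $c_p$
the specific heat. It follows that
\begin{equation}
b=\frac{\Delta T_{\rm sc}}{\Delta T_{\rm s}},\qquad
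\ell=\frac{L/c_p}{\Delta T_{\rm s}},\qquad
r=\frac{\Delta T_{\rm sc}}{\Delta T_{\rm s}+L/c_p}.
\label{par}
\end{equation}

We take $\Delta T_{\rm sc}=40$\,K as in \cite{MTK}. With $L=334$\,J/g and
$c_p=4.2$\,J/(g\,K) we have $L/c_p\approx80$\,K. Then $r<1$ for any salinity
jump, so an insulated sample falls into the case in which the classification
is complete. If the first ice formed from seawater is to be free of salt, then
$\Delta T_{\rm s}=1.9$\,K. This gives $\alpha_3\approx22$, $\ell\approx42$ and
$r\approx0.49$. Such a structure parameter lies far beyond the end of the
diagram (\ref{old}), but it is covered by (\ref{window}).

\section{Comparison with the linear phase diagram}
\label{s:comp}

Table \ref{tab} compares the formulas for the isothermal model $\ell=0$. The
range (\ref{old}) is strictly contained in the exact one for every $\alpha_3$.
Its end point $\alpha_3=2$ is not a limit of structure formation, since the
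coexistence range is never empty. The exact diagram changes its form at two
other points. For $\alpha_3>3/2$ stationary structures extend below the
coexistence range, and for $\alpha_3>9/2$ they also extend above it.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline
$\alpha_3$ & linear diagram (\ref{old}) & coexistence (\ref{coex})
& exact range (\ref{main})\\
\hline
$0.9$ & $(0,\ 0.247)$ & $(-0.833,\ 0.556)$ & $(-0.833,\ 0.556)$\\
$1.5$ & $(0.125,\ 0.148)$ & $(0,\ 0.222)$ & $(0,\ 0.222)$\\
$3$ & empty & $(0.053,\ 0.089)$ & $(0,\ 0.089)$\\
$10$ & empty & $(0.0209,\ 0.0234)$ & $(0,\ 0.025)$\\
\hline
\end{tabular}
\caption{Intervals of the freezing parameter $\alpha_1$ for $\ell=0$. Only
$\alpha_1>0$ was considered in \cite{MTK}.}
\label{tab}
\end{table}

For the value $\alpha_3=0.9$ used in \cite{MTK}, ice and brine persist
together up to $\alpha_1=5/9$, and from there on every sample melts. This is
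twice the value $1/(4\alpha_3)=5/18$ identified there with the super-heating
limit, which applies to uniform ice only. On the temperature scale of
\cite{MTK}, where $0<\alpha_1<2/(9\alpha_3)$ spans $40$\,K, the exact limit lies
$50$\,K above the assumed freezing point rather than $5$\,K. The calibration
by uniform states should therefore be replaced by (\ref{par}) as soon as the
salt has time to separate.

The porosity gives a second comparison. At $\alpha_3=0.9$ and $\alpha_1=0.2$,
equations (\ref{phi}) and (\ref{lever}) give $p=0.744$ for the states of lowest
free energy in a large sample. The linear theory makes no prediction for this
quantity.

\section{Summary}
\label{s:sum}

The phase-field model of brine entrapment has been extended by a temperature
field, and its range of structure formation has been determined without
linearization. A gradient bound and a sum rule restrict the ice content of
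every stationary morphology. They show that no two- or three-dimensional
arrangement of brine can be stationary outside the interval (\ref{window}),
while lamellae realize every point inside it. Outside the interval all
solutions become uniform. In the coexistence range, structure persists for an
open set of initial states of any large sample. Latent heat enters the scaled
diagram only through $r=(\alpha_3-1/2)/(1+\ell)$, and the diffusivities do not
enter at all.

Several questions remain. For $r>1$ we have not decided which of the structures
outside the coexistence range are stable. We have not determined the channel
size at late times, for which simulations of model C suggest coarsening with
$\tau^{1/3}$ \cite{KC}. The quadratic salt energy inherited from \cite{MTK}
fixes the salinity jump between the phases and does not enforce a positive
salinity. Concentrated brine would require a logarithmic entropy such as that
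of \cite{KPW}. Imposed temperature gradients and convection break the balance
(\ref{lyap}) and may sustain structures outside the range found here.

\end{document}
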